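# Gradient Alignment and Functional Dependence of Adjacent Computer Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Co-active subspace methods compare computer models through their gradients, on the premise that models with aligned gradients share a mechanism. We prove a quantitative, nonlinear form of this premise, with constants that depend on neither the number of inputs nor the number of models. For Gaussian inputs, let $\mathcal J$ be the expected area of the parallelogram spanned by two gradients, summed over all pairs of models. With probability $1-\eta$, all of the models are within $7\sqrt{\mathcal J/\eta}$ of functions of one common variable. This variable takes values in a tree, and its roughness is comparable to that of the models. For monotone models the variable can be taken to be their sum, and the order $\sqrt{\mathcal J}$ is optimal. As applications, we bound the error made in predicting a new model from a trusted one, and we give a dimension-free error bound for gradient-based dimension reduction with nonlinear monotone features. No Poincaré inequality on level sets is assumed.

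## 1 Introduction

Several computer models are often available for one physical system, or for a family of related systems. Rumsey et al. (2023) call such models *adjacent*. Extending the active subspace method (Constantine 2015; Zahm et al. 2020), they compare two adjacent models through the expected outer product of their gradients. Their motivation is to show that a new design is functionally equivalent to a trusted one, and they read gradient alignment as evidence that the same dominant physics drives both. They leave open the treatment of more than two models, the meaning of the part of their matrix that is lost by symmetrization, and a nonlinear version in the spirit of active manifolds (Bridges et al. 2019).

Behind this program lies Jacobi's criterion: functions with parallel, nonvanishing gradients are locally functions of a single variable. A global version is known. A Lipschitz map on a cube has rank at most one almost everywhere exactly when it factors through a tree (Esmayli & Hajłasz 2022, building on Wenger & Young 2014). Simulators never satisfy the hypothesis exactly, so what matters is stability. Zapolsky (2010) proved a square-root estimate for two functions on a surface. David & Schul (2022) showed that a Lipschitz map of small mapping content is uniformly close to one that factors through a tree. Their theorem allows arbitrary metric targets, but it is proved by compactness, and its modulus depends on the number of inputs.

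A related gap appears in gradient-based nonlinear dimension reduction. The error bound of Bigoni et al. (2022) involves the Poincaré constants of the level sets of the features. These are generally unknown and can be infinite, which Nouy & Pasco (2025) identify as the main theoretical weakness of the method. For families of models, Pasco & Nouy (2026) note that collinear gradients are necessary for reduction to one feature, and that a converse would require constructing a feature with connected level sets.

We give stable versions of Jacobi's criterion that are explicit and dimension-free. The hypothesis is a single expectation involving first derivatives, and it can be estimated from model runs.

Section 2 fixes notation and poses three questions. Section 3 states the main results, with examples, and Section 4 applies them. Section 5 discusses what remains open. The longer proofs are in the Supplemental Materials (SM).

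## 2 Background and Motivation

### 2.1 Adjacent Computer Models

Let $\gamma=\mathcal N(0,I_p)$, and let $X,Y,Z$ be independent with law $\gamma$. A *model* is a locally Lipschitz function $f:\mathbb R^p\to\mathbb R$ with $\mathbb E|\nabla f(X)|^2<\infty$. We study $K\ge2$ models $F=(f_1,\dots,f_K)$. A function written without an argument inside $\mathbb E$ or $\mathbb P$ is evaluated at $X$. Other input distributions are handled by writing the native inputs as a function of $X$.

- **Q1.** If the gradients are nearly parallel on average, pair by pair, are all $K$ models nearly functions of one variable?
- **Q2.** When does alignment guarantee that a trusted model predicts a new one?
- **Q3.** Does alignment with a nonlinear feature certify that the feature explains a model?

Theorem 1 answers Q1. Theorem 2 and its corollaries address Q2 for monotone or nearly monotone models, and Q3 for monotone features.

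### 2.2 Review of Co-Active Subspaces

Rumsey et al. (2023) define
$$C_{k\ell}=\mathbb E[\nabla f_k\nabla f_\ell^\intercal],\qquad t_{k\ell}=\operatorname{trace}(C_{k\ell}),\qquad \kappa_{k\ell}=\frac{t_{k\ell}}{\sqrt{t_kt_\ell}},$$
with $t_k=t_{kk}$. The co-active directions are eigenvectors of the symmetric part of $C_{k\ell}$. The *concordance* $\kappa_{k\ell}$ equals $\pm1$ exactly when the two models are affinely related.

## 3 Co-Active Variables

### 3.1 Misalignment

For vectors $a,b$, write $|a\wedge b|=(|a|^2|b|^2-(a^\intercal b)^2)^{1/2}$. Define the *misalignment*
$$J(f,g)=\mathbb E|\nabla f\wedge\nabla g|,\qquad J_{k\ell}=J(f_k,f_\ell),\qquad \mathcal J=\sum_{k<\ell}J_{k\ell}.$$
For nonconstant models,
$$\|C_{k\ell}-C_{\ell k}\|_{\rm op}\le J_{k\ell}\le\sqrt{t_kt_\ell(1-\kappa_{k\ell}^2)}.\tag{1}$$
The first inequality holds because $\|ab^\intercal-ba^\intercal\|_{\rm op}=|a\wedge b|$. The second follows from $|a\wedge b|\le|a||b-ca|$ with $c=t_{k\ell}/t_k$, and Cauchy–Schwarz.

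If the native inputs are $S(X)$ with $S$ an $L$-Lipschitz map, the misalignment in Gaussian coordinates is at most $L^2$ times its value in native coordinates. For uniform inputs on the unit cube, take $S$ to be the normal distribution function $\Phi$ in each coordinate. Then $L^2=1/(2\pi)$, and monotonicity is preserved.

#### 3.1.1 Simple polynomial examples

Rumsey et al. (2023) use $f_1=x_1^2+x_1x_2$ and $f_2=f_1+\beta x_2^3$ on the unit square. In native coordinates,
$$J_{12}=3|\beta|\,\mathbb E[x_2^2(2x_1+x_2)]=7|\beta|/4.$$
This is exactly the gap between the off-diagonal entries of their $C_{12}$.

For Gaussian inputs, take instead $f_1=x_1x_2$ and $f_2=(x_1x_2)^2$. The concordance is zero, and $C_{11}$ and $C_{22}$ are multiples of $I_2$, so no linear direction is preferred. Yet $f_2$ is a function of $f_1$, and $J_{12}=0$.

### 3.2 One Variable for Many Models

A *tree* is a complete metric space $T$ in which any two points are joined by a unique arc, and that arc is isometric to an interval. A point of $T$ records a branch, or regime, and a position along it. A *co-active variable* is a Lipschitz map $h:\mathbb R^p\to T$. Its roughness is $\mathbb E|\nabla h|^2$, where
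$$|\nabla h|(x)=\limsup_{x'\to x}\frac{d_T(h(x),h(x'))}{|x-x'|}.$$
We compare this with the roughness of the models,
$$\mathcal E=\mathbb E\max_k\big(\nabla f_k(X)^\intercal Z\big)^2,\qquad \max_kt_k\le\mathcal E\le\sum_kt_k.$$

**Theorem 1.** *Let $\delta>0$ and $\eta\in(0,1)$ satisfy $43\,\mathcal J\le\eta\delta^2$. There are a tree $T$, a co-active variable $h:\mathbb R^p\to T$ and 1-Lipschitz functions $\psi_k:T\to\mathbb R$ such that*
$$\mathbb P\Big(\max_k|f_k-\psi_k(h)|>\delta\Big)\le\eta\qquad\text{and}\qquad\mathbb E|\nabla h|^2\le432\,\mathcal E.$$
*If $0<\mathcal J\le\mathcal E$, a suitable choice of $\delta$ and $\eta$ gives $\mathbb E\max_k|f_k-\psi_k(h)|\le27(\mathcal J\mathcal E)^{1/4}$.*

The proof is in SM1. The functions $\psi_k\circ h$ have parallel gradients almost everywhere, by the theorem of Esmayli & Hajłasz quoted above. Almost aligned models are therefore close to exactly aligned models of comparable roughness, uniformly in $p$.

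Theorem 1 also gives a stable converse in the one-feature setting of Pasco & Nouy (2026), provided the feature may branch. Let $\varepsilon$ be the expected sum of all but the largest eigenvalue of $\sum_k\nabla f_k\nabla f_k^\intercal$. The second elementary symmetric function of these eigenvalues is $\sum_{k<\ell}|\nabla f_k\wedge\nabla f_\ell|^2$. Cauchy–Schwarz then gives $\mathcal J^2\le\binom K2\,\varepsilon\sum_kt_k$.

The roughness bound is essential, since a sufficiently rough variable can encode any outputs through a space-filling curve. With that bound the conclusion is restrictive, and the antisymmetric part of $C_{12}$ is an obstruction to it.

**Proposition 1.** *Let $f_1,f_2$ be $L$-Lipschitz. Suppose that $\mathbb P(\max_{k\le2}|f_k-\psi_k(h)|>\delta)\le\eta$ for some co-active variable $h$ and 1-Lipschitz $\psi_1,\psi_2$. Then*
$$\|C_{12}-C_{21}\|_{\rm op}\le(3\delta+L\sqrt\eta)\,\big(L^2+\mathbb E|\nabla h|^2\big)^{1/2}.$$

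The proof is in SM2. For the pair $(x_1,x_2)$, it follows that $\delta$ and $\eta$ cannot both be small at bounded roughness. Rescaling this pair shows that $1/2$ is the only power of $\mathcal J$ possible in a bound on $\delta$ that involves only $\mathcal J$ and $\eta$.

#### 3.2.1 Simple branching example

Branching occurs even when $\mathcal J=0$. Let $p\ge2$, take three disjoint closed unit balls with centers $c_j$, and take pairwise nonparallel vectors $v_1,v_2,v_3\in\mathbb R^2$. Put
$$F(x)=\sum_{j=1}^3(1-|x-c_j|)_+\,v_j.$$
Suppose that $F=\psi\circ h$ with $h$ continuous and real-valued. The set $\{F=0\}$ is connected, so its image under $h$ is an interval $I$, and $I$ contains no $h(c_j)$. Two of these values lie on the same side of $I$, say with $h(c_1)$ between $I$ and $h(c_2)$. Some point $x$ of the second ball then has $h(x)=h(c_1)$. This gives $F(x)=v_1$, which is impossible.

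### 3.3 Monotone Models

Many simulators are monotone in each input, with signs that adjacent models share. After reversing some inputs, we may take such models to be nondecreasing in every coordinate. To allow departures from monotonicity, define
$$J^*_{k\ell}=J_{k\ell}+\omega_\ell\,\mathbb E|(\nabla f_k)_-|+\omega_k\,\mathbb E|(\nabla f_\ell)_-|,\qquad\mathcal J^*=\sum_{k<\ell}J^*_{k\ell}.$$
Here $\omega_k=\sup f_k-\inf f_k$, negative parts are taken coordinatewise, and $\infty\cdot0=0$. For nondecreasing models, bounded or not, $\mathcal J^*=\mathcal J$.

A *quantile profile* is a family of nondecreasing functions $\phi_k:\mathbb R\to\mathbb R$ with $\sum_k\phi_k(r)=r$, such that for some random variable $R$ each $\phi_k(R)$ has the law of $f_k(X)$. One always exists. Take $R=\sum_kQ_k(U)$, where the $Q_k$ are the quantile functions and $U$ is uniform. Comonotone random variables are nondecreasing functions of their sum, and these functions can be chosen to add to the identity (Denneberg 1994, Proposition 4.5). This profile depends only on the marginal output distributions.

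**Theorem 2.** *Let $(\phi_k)$ be a quantile profile. Put $H=\sum_kf_k$ and $D=\sum_k|f_k-\phi_k(H)|$.*

*(a) For $k\ne\ell$,*
$$\mathbb E\Big[\big(f_k(X)-f_k(Y)\big)_+\big(f_\ell(Y)-f_\ell(X)\big)_+\Big]\le8J^*_{k\ell}.$$

*(b) If $0<\eta<1/2$ and $r_-,r_+$ are $\eta$ and $1-\eta$ quantiles of $R$, then*
$$\mathbb E\big[D^2\,\mathbf 1\{r_-\le H\le r_+\}\big]\le64\,\mathcal J^*/\eta.$$

*(c) For every $\delta>0$,*
$$\mathbb P(D>\delta)\le80\sqrt{\mathcal J^*}/\delta.$$

The proof is in SM3 and SM4. Part (a) is a Poincaré inequality in which the Jacobian takes the place of the gradient. It says that aligned monotone models rarely disagree by much when ranking two designs. Parts (b) and (c) say that no branching is needed for such models, and that their sum is a co-active variable at every confidence level.

#### 3.3.1 Simple threshold example

The order $\sqrt{\mathcal J}$ cannot be improved, even for 1-Lipschitz models whose variances stay bounded below. For small $\epsilon>0$, let
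$$f_1=\max\{x_1,\epsilon\Phi(x_2)\},\qquad f_2=\max\{x_1,\epsilon\Phi(x_3)\}.$$
Where neither maximum is $x_1$, we have $|\nabla f_1\wedge\nabla f_2|\le\epsilon^2/(2\pi)$. Where exactly one is $x_1$, we have $0<x_1<\epsilon$ and $|\nabla f_1\wedge\nabla f_2|\le\epsilon/\sqrt{2\pi}$. Hence $\mathcal J\le\epsilon^2/\pi$.

Given $X_1<0$, the outputs are uniform on $[0,\epsilon]^2$. Since $D=|f_1-f_2-(\phi_1-\phi_2)(H)|$, the part of this square with $D\le\delta$ has area at most $2\epsilon\delta$. Taking $\delta=\epsilon/4$ gives
$$\mathbb P\big(D>\sqrt{\pi\mathcal J}/4\big)\ge1/4.$$

### 3.4 Efficient Numerical Approximation

The matrix $ab^\intercal-ba^\intercal$ acts as $|a\wedge b|$ times a quarter turn on the span of $a$ and $b$, and it vanishes on the orthogonal complement. Therefore
$$\mathbb E\big|(ab^\intercal-ba^\intercal)Z\big|=\sqrt{\pi/2}\,|a\wedge b|,\qquad\mathbb E\big|Y^\intercal(ab^\intercal-ba^\intercal)Z\big|=|a\wedge b|.\tag{2}$$
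Thus $|\partial_Yf_k\,\partial_Zf_\ell-\partial_Zf_k\,\partial_Yf_\ell|(X)$ is unbiased for $J_{k\ell}$, and its second moment is $2\,\mathbb E|\nabla f_k\wedge\nabla f_\ell|^2$. Up to finite-difference error, one draw costs three runs of each model, whatever the value of $p$.

## 4 Application to Model Transfer and Dimension Reduction

### 4.1 Predicting a New Model from a Trusted One

Quantile mapping rescales the output of a trusted model $f_1$ so that it has the distribution of a new model $f_2$. Matching distributions says nothing by itself about agreement at a given input. Small misalignment supplies that agreement.

**Corollary 1.** *Let $\varphi$ be nondecreasing and $\Lambda$-Lipschitz, with $\Lambda\ge1$. If $\varphi(f_1(X))$ has the law of $f_2(X)$, then for every $\delta>0$,*
$$\mathbb P\big(|f_2-\varphi(f_1)|>\delta\big)\le80\Lambda\sqrt{J^*_{12}}/\delta.$$

*Proof.* The functions $\phi_1=(\mathrm{id}+\varphi)^{-1}$ and $\phi_2=\varphi\circ\phi_1$ form a quantile profile, with $R=f_1(X)+\varphi(f_1(X))$. For this profile, $|f_2-\varphi(f_1)|\le\Lambda D$. Apply Theorem 2(c). ∎

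### 4.2 Low Dimensional Representation by Nonlinear Features

Partition the inputs into groups $S_1,\dots,S_r$, and let the feature $g_j$ be a model that depends only on $x_{S_j}$. This is the grouped setting of Pasco & Nouy (2026), with one feature per group. The case $r=1$ is a single feature of all the inputs. For a model $u$ and a number $\Lambda\ge1$, put
$$\mathcal L_j=\mathbb E\min_{|\lambda|\le\Lambda}\big|\nabla_{S_j}u-\lambda\nabla g_j\big|^2,\qquad\sigma_j^2=\mathbb E|\nabla g_j|^2.$$
The minimizing $\lambda$ may vary with the input. If $|\nabla_{S_j}u|\le\Lambda|\nabla g_j|$ for all $j$, the constraint is inactive, and $\sum_j\mathcal L_j$ is the loss of Bigoni et al. (2022).

**Corollary 2.** *Suppose that $u,g_1,\dots,g_r$ take values in $[0,1]$ and that each $g_j$ is nondecreasing in each coordinate. Then*
$$\mathbb E\big(u-\mathbb E[u\mid g_1,\dots,g_r]\big)^2\le160\sum_{j=1}^r\sqrt{\Lambda(1+\sigma_j)}\;\mathcal L_j^{1/4}.$$

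The model $u$ need not be monotone, and the features may have vanishing gradients.

*Proof.* First let $r=1$ and drop the index. Write $\nabla u=\lambda\nabla g+e$, with $|\lambda|\le\Lambda$ and $\mathbb E|e|^2=\mathcal L$. The models $f_{1,2}=(\Lambda g\pm u)/2$ satisfy
$$\omega_k\le\Lambda,\qquad|(\nabla f_k)_-|\le|e|/2,\qquad J_{12}\le\Lambda\sigma\sqrt{\mathcal L}/2.$$
So $J^*_{12}\le\Lambda(1+\sigma)\sqrt{\mathcal L}$. Here $H=\Lambda g$ and $D=|u-(\phi_1-\phi_2)(\Lambda g)|$. Clip this predictor of $u$ to $[0,1]$. By Theorem 2(c), its mean squared error is at most
$$\int_0^12\delta\,\mathbb P(D>\delta)\,d\delta\le160\sqrt{J^*_{12}}.$$

For general $r$, let $\Pi_j$ be conditional expectation given $g_j$ and the inputs outside $S_j$. These orthogonal projections commute, and their product is conditional expectation given $(g_1,\dots,g_r)$. The error is therefore at most $\sum_j\mathbb E(u-\Pi_ju)^2$. Apply the first case with the inputs outside $S_j$ held fixed, and average with Jensen's inequality. ∎

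A bound linear in the loss, as holds for active subspaces, is false here. Let $\chi(s)=\min\{1,s_+\}$, let $\tau>0$ be small, and put
$$g=\tfrac12\big(\chi(x_1)+\chi(x_2)\big),\qquad u=\tfrac12+\big(\chi(x_1)-\chi(x_2)\big)\big(\tau-|g-\tfrac12|\big)_+.$$
On two fixed quadrants where $g=1/2$, the model $u$ equals $1/2+\tau$ and $1/2-\tau$ respectively. The mean squared error is thus at least a constant times $\tau^2$. With $\Lambda=1$, the residual $e$ can be taken to have size $O(\tau)$ and to vanish outside a set of probability $O(\tau)$. Hence $\mathcal L=O(\tau^3)$.

## 5 Conclusion

Pairwise gradient alignment, measured only on average, forces a family of computer models to depend approximately on one variable. The guarantee does not deteriorate with the number of inputs. In general the variable may branch, while for monotone models it is the sum of the outputs. The antisymmetric part of the co-active matrix limits how accurate any such representation can be.

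The constants have not been optimized, and they are too large for tight numerical certificates. We do not claim that the dependence on $\eta$ in Theorem 1, or the exponents $1/4$ in Theorem 1 and Corollary 2, are optimal. Theorem 1 is an existence result, and estimating the tree from a fixed design is a separate problem. The extension to several common variables that share inputs is also left open.

## Supplemental Materials

The supplement follows the references and contains the proofs of Theorem 1, Proposition 1 and Theorem 2.

---

# Supplemental Materials

## SM1 Construction of the co-active variable

We remove the codimension-two faces of a grid from the output space. What remains has a covering space that is close to a tree. Small misalignment means that the image of a random triangle usually misses the removed faces, so $F$ can be lifted consistently on most of the input space.

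Several ideas are borrowed. Avoiding a grid by means of an area bound appears in Zapolsky (2010), averaging over random cones in Gromov (2010), and Gaussian rotations in the Maurey–Pisier argument (Pisier 1986). Inequality (4) below is a tree-valued analogue of an estimate of Ambrosio et al. (2018). Lemma 1 adapts the tree approximation of Gromov (1987), in the form given by Kerr (2020).

We use three standard facts.

- **(F1)** Let $(y|y')=\frac12(d(o,y)+d(o,y')-d(y,y'))$ in a metric space with base point $o$. If $(y|y'')\ge\min\{(y|y'),(y'|y'')\}$ for all $y,y',y''$, the space embeds isometrically in a tree (Evans 2008, Chapter 3).
- **(F2)** Trees are hyperconvex (Kirk 1998). Hence a Lipschitz map from a subset of a metric space into a tree extends to the whole space with the same constant.
- **(F3)** For a measure-preserving flow, the supremum of the forward time averages of a function $G\ge0$ has $L^2$ norm at most $2\|G\|_2$. This is Wiener's dominated ergodic theorem (Krengel 1985).

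Lengths in $\mathbb R^K$ are measured in the maximum norm. Fix a cubical grid of side $\rho$. Let $\Sigma$ be the set of points with at least two coordinates at grid values, and let $\Omega=\mathbb R^K\setminus\Sigma$.

**Lemma 1.** *There are a covering $\mathrm{pr}:\tilde\Omega\to\Omega$, a tree $T$, a map $q:\tilde\Omega\to T$ and 1-Lipschitz functions $\psi_k:T\to\mathbb R$ such that:*

1. *for each path $c$ from $y$ to $y'$ in $\tilde\Omega$, the distance $d_T(q(y),q(y'))$ is at most the length of $\mathrm{pr}\circ c$;*
2. *$|\psi_k(q(y))-\mathrm{pr}_k(y)|\le3\rho/2$ for all $y$ and $k$.*

*Proof.* Call a closed grid cube with $\Sigma$ removed a *cell*. Cells are convex and have diameter $\rho$. Let $\Gamma$ be the universal covering tree of their adjacency graph. Take one copy of the appropriate cell for each vertex of $\Gamma$, and glue neighbors along their common open facet. The resulting space $\tilde\Omega$ covers $\Omega$, because the union of two adjacent open cubes and their common open facet is evenly covered. Each glued facet separates $\tilde\Omega$. Consequently, a path between two cells meets every cell that lies between them in $\Gamma$.

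Let $d$ be the lifted length metric. Fix $o\in\tilde\Omega$ and put $n(y)=d(o,y)$. Define
$$b(y,y')=\sup_c\,\min_c n,\qquad d'(y,y')=n(y)+n(y')-2b(y,y'),$$
where $c$ ranges over paths from $y$ to $y'$. We have $b(y,y')\le b(y,y)=n(y)$. Concatenating paths gives $b(y,y'')\ge\min\{b(y,y'),b(y',y'')\}$. It follows that $d'$ is a pseudo-metric whose product $(y|y')$ at $o$ is $b(y,y')$. By (F1), there is a map $q$ into a tree with $d_T(q(y),q(y'))=d'(y,y')$.

On a path of length $l$ from $y$ to $y'$, we have $n\ge(n(y)+n(y')-l)/2$. Thus $d'\le d$, which is property 1.

We claim that $d\le d'+3\rho$. Choose cells containing $o$, $y$ and $y'$, and let $Q$ be their median in $\Gamma$. Every path between two of these three points meets $Q$. Hence
$$b(y,y')\le\inf_Qn+\rho,\qquad n(y)\ge\inf_Qn+d(y,Q),\qquad n(y')\ge\inf_Qn+d(y',Q).$$
Therefore $d'(y,y')\ge d(y,Q)+d(y',Q)-2\rho\ge d(y,y')-3\rho$, as claimed.

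Finally, put
$$\psi_k(\tau)=\tfrac32\rho+\inf_{y'}\{\mathrm{pr}_k(y')+d_T(\tau,q(y'))\}.$$
We have $|\mathrm{pr}_k(y)-\mathrm{pr}_k(y')|\le d'(y,y')+3\rho$. So at $\tau=q(y)$ the infimum lies in $[\mathrm{pr}_k(y)-3\rho,\mathrm{pr}_k(y)]$. Thus $\psi_k$ is finite and 1-Lipschitz, and property 2 holds. ∎

**Proof of Theorem 1.** We may assume $\mathcal E>0$, since otherwise the models are constant. Put $\rho=2\delta/3$.

*Step 1: choosing a grid and a base point.* Let $\Delta$ be the closed positive octant of the unit sphere in $\mathbb R^3$. It has area $\pi/2$. For $\theta\in\mathbb R^3$, put $W_\theta=\theta_1Y+\theta_2X+\theta_3Z$.

If $\theta,e,e'$ are orthonormal, then $W_\theta,W_e,W_{e'}$ are independent standard Gaussian vectors. By (2), at each point of $\Delta$ the absolute Jacobian of $\theta\mapsto(f_k,f_\ell)(W_\theta)$ has mean $J_{k\ell}$. By the area formula, the image of $\Delta$ under this map has expected area at most $\pi J_{k\ell}/2$.

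Shift the grid uniformly at random. A planar set meets a randomly shifted copy of $\rho\mathbb Z^2$ with probability at most its area divided by $\rho^2$. Summing over pairs of coordinates gives
$$\mathbb P\big(F(W_\theta)\in\Sigma\text{ for some }\theta\in\Delta\big)\le\frac{\pi\mathcal J}{2\rho^2}=\frac{9\pi\mathcal J}{8\delta^2}\le\frac\eta{12}.$$
Fix a shift and a value $Y=y$ for which the conditional probability is at most $\eta/12$. Then $F(y)\in\Omega$. Call $(x,z)$ *clear* if $F(\theta_1y+\theta_2x+\theta_3z)\in\Omega$ for every $\theta\in\Delta$.

*Step 2: lifting.* Apply Lemma 1 and fix a point of $\tilde\Omega$ above $F(y)$. Whenever the path $\alpha\mapsto F(y\cos\alpha+x\sin\alpha)$, $0\le\alpha\le\pi/2$, lies in $\Omega$, lift it from this point. Let $h_0(x)$ be the image under $q$ of the endpoint of the lift. Then
$$\max_k|f_k(x)-\psi_k(h_0(x))|\le\delta$$
wherever $h_0$ is defined.

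Write $x_\alpha=x\cos\alpha+z\sin\alpha$ and $z_\alpha=-x\sin\alpha+z\cos\alpha$. This flow preserves $\gamma\otimes\gamma$. Put $G(x,z)=\max_k|\nabla f_k(x)^\intercal z|$, with $G=0$ where $F$ is not differentiable. Define
$$M(x,z)=\sup_{0<\alpha\le\pi/2}\frac1\alpha\int_0^\alpha G(x_\beta,z_\beta)\,d\beta,\qquad m(x)^2=\mathbb E\,M(x,Z)^2.$$
By (F3), $\mathbb Em^2\le4\mathcal E$.

Suppose that $(x,z)$ is clear. Since $\Delta$ is simply connected, the whole map $\theta\mapsto F(\theta_1y+\theta_2x+\theta_3z)$ lifts to $\tilde\Omega$. The path defining $h_0(x_\alpha)$ is the restriction of this map to the meridian from $(1,0,0)$ to $(0,\cos\alpha,\sin\alpha)$. Applying property 1 along the side $\theta_1=0$ gives
$$d_T\big(h_0(x),h_0(x_\alpha)\big)\le\alpha M(x,z),\qquad0\le\alpha\le\pi/2.\tag{3}$$
Here we need $F$ to be differentiable at $x_\beta$ for almost every $\beta$. For each $x$, this holds for almost every $z$.

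*Step 3: comparing two arbitrary good points.* Put $\lambda^2=8\mathcal E/\eta$ and
$$\mathcal G=\big\{x:\ \mathbb P\big((x,Z)\text{ is not clear}\big)\le1/6,\ \ m(x)\le\lambda\big\}.$$
By Markov's inequality, each condition fails with probability at most $\eta/2$. So $\gamma(\mathcal G)\ge1-\eta$.

Take distinct $x,x'\in\mathcal G$, and let $\alpha=\arctan|x-x'|$. Let $\nu$ be the law of $x\cos\alpha+Z\sin\alpha$, and define $\nu'$ in the same way from $x'$. The means of these Gaussian laws are one standard deviation apart. Their total variation distance is therefore $2\Phi(1/2)-1<0.39$.

By (3) and Markov's inequality, the set of $w$ for which $h_0(w)$ is defined and $d_T(h_0(x),h_0(w))\le3\alpha m(x)$ has $\nu$-measure at least $1-1/6-1/9=13/18$. The corresponding set for $x'$ has $\nu$-measure at least $13/18-0.39$. These two numbers sum to more than one, so the sets intersect. Since $\alpha\le|x-x'|$,
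$$d_T\big(h_0(x),h_0(x')\big)\le3|x-x'|\big(m(x)+m(x')\big).\tag{4}$$

*Step 4: extension.* By (4) and (F2), the restriction of $h_0$ to $\mathcal G$ extends to a $6\lambda$-Lipschitz map $h:\mathbb R^p\to T$. This gives the probability bound.

For each rational $c>0$, the map $h$ is $6c$-Lipschitz on $\mathcal G\cap\{m\le c\}$. Because $h$ is globally Lipschitz, $|\nabla h|\le6c$ at the density points of this set. Thus $|\nabla h|\le6m$ almost everywhere on $\mathcal G$, and
$$\mathbb E|\nabla h|^2\le36\,\mathbb Em^2+36\lambda^2\eta\le144\,\mathcal E+288\,\mathcal E=432\,\mathcal E.$$

*Step 5: the mean error.* Take $\delta=14(\mathcal J\mathcal E)^{1/4}$ and $\eta=43\mathcal J/\delta^2$, so that $\eta<1/2$. The function $v=(\max_k|f_k-\psi_k(h)|-\delta)_+$ vanishes on $\mathcal G$, and so has median zero. Note that $\mathbb E\max_k|\nabla f_k|^2\le\mathcal E$. The Gaussian Cheeger inequality and Cauchy–Schwarz give
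$$\mathbb Ev\le\sqrt{\pi/2}\,\mathbb E|\nabla v|\le\sqrt{\pi/2}\,\big(1+\sqrt{432}\big)\sqrt{\eta\mathcal E}\le13(\mathcal J\mathcal E)^{1/4}.$$
Adding $\delta$ completes the proof. ∎

## SM2 The antisymmetric part as an obstruction

**Proof of Proposition 1.** By rotation invariance, it suffices to bound $B(f_1,f_2)$, where
$$B(a,b)=\mathbb E[\partial_1a\,\partial_2b-\partial_2a\,\partial_1b]=\mathbb E\big[a\,(X_1\partial_2b-X_2\partial_1b)\big].$$
The second form is Gaussian integration by parts, and it extends to Lipschitz functions by smoothing. It shows that $|B(a,b)|\le\sqrt2\,\|a\|_\infty\|\nabla b\|_2$.

Put $A^2=L^2+\mathbb E|\nabla h|^2$. Let $\bar f_k$ be $\psi_k\circ h$ clipped pointwise to $[f_k-\delta,f_k+\delta]$. Then $|\nabla\bar f_k|\le\max\{L,|\nabla h|\}$ almost everywhere. Since $B$ is bilinear and antisymmetric,
$$|B(f_1,f_2)-B(\bar f_1,\bar f_2)|\le|B(f_1-\bar f_1,f_2)|+|B(\bar f_1,f_2-\bar f_2)|\le2\sqrt2\,\delta A.$$
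Where neither function is clipped, $\nabla\bar f_1$ and $\nabla\bar f_2$ are almost everywhere parallel. The remaining set has probability at most $\eta$, and on it one of the two gradients has norm at most $L$. Hence $|B(\bar f_1,\bar f_2)|\le LA\sqrt\eta$. ∎

## SM3 An inequality for crossing level sets

Theorem 2 rests on an isoperimetric inequality in codimension two. Informally, if two monotone sets are far from nested, then their boundaries have a large intersection. Lemma 4 is the integrated form of this statement.

Throughout, $\chi(s)=\min\{1,s_+\}$ and $\langle s\rangle=\min\{1,|s|\}$. We write $P_\tau a(x)=\mathbb E\,a(e^{-\tau}x+\sqrt{1-e^{-2\tau}}Z)$ for the Ornstein–Uhlenbeck semigroup.

The first lemma is the classical Poincaré lemma, averaged over random cones.

**Lemma 2.** *Let $a,b$ be models with values in $[0,1]$, and let $\xi>0$. There is a $C^1$ function $u$ with*
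$$\mathbb E|a\nabla b-\nabla u|\le\sqrt{\pi/2}\,J(a,b)+\xi.$$

*Proof.* Replacing $a,b$ by $P_\tau a,P_\tau b$ changes $a\nabla b$ in $L^1(\gamma)$, and changes $J(a,b)$, by amounts that vanish as $\tau\to0$. We may thus assume that $a$ and $b$ are smooth with bounded derivatives.

Put $v=a\nabla b$ and $c_\alpha=x\sin\alpha+Y\cos\alpha$. Define
$$u(x)=\mathbb E\int_0^{\pi/2}v(c_\alpha)^\intercal\dot c_\alpha\,d\alpha.$$
Differentiate in $x$, and subtract the identity $v(x)=\int_0^{\pi/2}\frac d{d\alpha}[\sin\alpha\;v(c_\alpha)]\,d\alpha$. This gives
$$\nabla u(x)-v(x)=\mathbb E\int_0^{\pi/2}\sin\alpha\,\big(\nabla a\nabla b^\intercal-\nabla b\nabla a^\intercal\big)(c_\alpha)\,\dot c_\alpha\,d\alpha.$$
When $x=X$, the vectors $c_\alpha$ and $\dot c_\alpha$ are independent and standard Gaussian. Take norms and apply (2). ∎

The next lemma says that monotone sets are well connected. It is a Gaussian counterpart of results on the discrete cube by Ding & Mossel (2014) and Fei & Ferreira Pinto Jr. (2025). As in their work, positive correlation drives the proof.

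**Lemma 3.** *Let $w$ be a model with values in $[0,1]$. Let $u$ be locally Lipschitz with $\mathbb E|\nabla u|<\infty$. There is a constant $c$ with*
$$\mathbb Ew\cdot\mathbb E[w\langle u-c\rangle]\le\frac8{\sqrt{2\pi}}\Big(\mathbb E[w|\nabla u|]+\mathbb E|(\nabla w)_-|\Big).$$
*The same holds with $(\nabla w)_+$ in place of $(\nabla w)_-$.*

*Proof.* Let $a,b$ be locally Lipschitz, with values in $[0,1]$ and integrable gradients. We use the identity
$$\operatorname{Cov}(a,b)=2\int_0^\infty\mathbb E\big[(\nabla P_\tau a)^\intercal\nabla P_\tau b\big]\,d\tau$$
and the bounds
$$|\nabla P_\tau a|\le\frac{e^{-\tau}}{\sqrt{2\pi(1-e^{-2\tau})}},\qquad\mathbb E|(\nabla P_\tau a)_-|\le e^{-\tau}\,\mathbb E|(\nabla a)_-|.$$
The first bound follows by differentiating the Gaussian kernel. The second follows from $\nabla P_\tau a=e^{-\tau}P_\tau\nabla a$ and convexity. Any two vectors satisfy $v^\intercal v'\ge-|v_-||v'|-|v||v'_-|$. Since $\int_0^\infty e^{-2\tau}(1-e^{-2\tau})^{-1/2}d\tau=1$, we obtain
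$$\mathbb Ea\,\mathbb Eb\le\mathbb E[ab]+\frac2{\sqrt{2\pi}}\,\mathbb E\big[|(\nabla a)_-|+|(\nabla b)_-|\big].\tag{5}$$

We may assume $\mathbb Ew>0$. Let $c$ be a median of $u$ under the measure $w\,d\gamma$. Apply (5) to $a=w\chi_s$ and $b=w(1-\chi_s)$, where $\chi_s=\chi((u-s)/\epsilon)$. We have
$$|(\nabla a)_-|+|(\nabla b)_-|\le2w|\nabla\chi_s|+|(\nabla w)_-|,\qquad\int|\nabla\chi_s|\,ds=|\nabla u|,\qquad\int ab\,ds\le\epsilon.$$
Integrate (5) over $s\in[c-1,c+1]$ and let $\epsilon\to0$. This gives
$$\int_{c-1}^{c+1}\mathbb E[w\mathbf 1_{u>s}]\,\mathbb E[w\mathbf 1_{u\le s}]\,ds\le\frac4{\sqrt{2\pi}}\Big(\mathbb E[w|\nabla u|]+\mathbb E|(\nabla w)_-|\Big).$$
By the choice of $c$, the left side is at least $\frac12\mathbb Ew\cdot\mathbb E[w\langle u-c\rangle]$. The last assertion follows by the reflection $x\mapsto-x$. ∎

**Lemma 4.** *For $k\ne\ell$, write $A=\{f_k>s\}$ and $B=\{f_\ell>s'\}$. Then*
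$$\iint\min\{\gamma(A\setminus B),\gamma(B\setminus A)\}\cdot\min\{\gamma(A\cup B),1-\gamma(A\cap B)\}\,ds\,ds'\le8J^*_{k\ell}.$$

*Proof.* Fix $s,s'$ and $\epsilon>0$. For $j\in\{-1,0,1\}$, put
$$a_j=\chi\Big(\frac{f_k-s}\epsilon-j\Big),\qquad b_j=\chi\Big(\frac{f_\ell-s'}\epsilon-j\Big).$$
Define the weights $w^\uparrow=\max\{a_1,b_1\}$ and $w^\downarrow=1-\min\{a_{-1},b_{-1}\}$.

Where $w^\downarrow>0$, either $f_k<s$ or $f_\ell<s'$, and so $a_0\nabla b_0=0$. Where $w^\uparrow>0$, either $f_k>s+\epsilon$ or $f_\ell>s'+\epsilon$, and so $a_0\nabla b_0=\nabla b_0$. Let $u$ be given by Lemma 2 for the pair $(a_0,b_0)$. Then both $\mathbb E[w^\downarrow|\nabla u|]$ and $\mathbb E[w^\uparrow|\nabla(u-b_0)|]$ are at most $\sqrt{\pi/2}\,J(a_0,b_0)+\xi$.

Apply Lemma 3 to $(w^\uparrow,u-b_0)$, and its reflected form to $(w^\downarrow,u)$. Call the resulting constants $c^\uparrow$ and $c^\downarrow$. Consider the sets
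$$E_0=\{f_k\ge s+2\epsilon,\ f_\ell\le s'-\epsilon\},\qquad E_1=\{f_k\le s-\epsilon,\ f_\ell\ge s'+2\epsilon\}.$$
On $E_i$ we have $w^\uparrow=w^\downarrow=1$ and $b_0=i$. With $c=c^\downarrow-c^\uparrow$, subadditivity of $\langle\cdot\rangle$ gives
$$\langle c-i\rangle\le\langle u-c^\downarrow\rangle+\langle u-b_0-c^\uparrow\rangle\quad\text{on }E_i.$$
Since $\langle c\rangle+\langle c-1\rangle\ge1$, it follows that
$$\min_i\gamma(E_i)\le\mathbb E[w^\downarrow\langle u-c^\downarrow\rangle]+\mathbb E[w^\uparrow\langle u-b_0-c^\uparrow\rangle].$$
Multiply by $\min\{\mathbb Ew^\uparrow,\mathbb Ew^\downarrow\}$, insert the bounds from Lemma 3, and let $\xi\to0$. Using $8/\sqrt{2\pi}<4$, we get
$$\min_i\gamma(E_i)\cdot\min\{\mathbb Ew^\uparrow,\mathbb Ew^\downarrow\}\le8J(a_0,b_0)+4\sum_{j=\pm1}\mathbb E\big[|(\nabla a_j)_-|+|(\nabla b_j)_-|\big].\tag{6}$$

Integrate (6) over $s$ in the range of $f_k$ and $s'$ in the range of $f_\ell$. The integrand in the lemma vanishes outside this rectangle. By the chain rule,
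$$\iint J(a_0,b_0)\,ds\,ds'\le J_{k\ell},\qquad\int|(\nabla a_j)_-|\,ds\le|(\nabla f_k)_-|,$$
and similarly for $b_j$. The integral of the right side of (6) is therefore at most $8J^*_{k\ell}$.

As $\epsilon\to0$, the left side of (6) converges to the integrand in the lemma, provided that $s$ and $s'$ are not atoms of $f_k(X)$ and $f_\ell(X)$. Fatou's lemma completes the proof. ∎

## SM4 Proof of the bounds for monotone models

**Proof of Theorem 2(a).** By Fubini's theorem, the left side equals
$$\iint\gamma(A\setminus B)\,\gamma(B\setminus A)\,ds\,ds'.$$
Both $\gamma(A\cup B)$ and $1-\gamma(A\cap B)$ are at least the larger of the two factors. Apply Lemma 4.

**Proof of Theorem 2(b).** Since $\sum_k(f_k-\phi_k(H))=0$, the positive parts and the negative parts of the summands each add up to $D/2$. Fix $x$ with $r=H(x)\in[r_-,r_+]$. Then $D(x)^2/4$ is the sum, over ordered pairs $k\ne\ell$, of the areas of the possibly empty rectangles
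$$\{(s,s'):\ \phi_k(r)<s<f_k(x),\ \ f_\ell(x)<s'<\phi_\ell(r)\}.$$
For $(s,s')$ in such a rectangle, we have $x\in A\setminus B$ and
$$\gamma(A)\le\mathbb P(R>r)\le\mathbb P(R\ge r)\le\gamma(B).$$
Consequently,
$$\gamma(A\setminus B)\le\gamma(B\setminus A),\qquad\gamma(A\cup B)\ge\eta,\qquad1-\gamma(A\cap B)\ge\eta.$$
Let $\mathcal S_{k\ell}$ be the set of all $(s,s')$ with these three properties. It does not depend on $x$. Fubini's theorem and Lemma 4 give
$$\tfrac14\,\mathbb E\big[D^2\mathbf 1\{r_-\le H\le r_+\}\big]\le\sum_{k\ne\ell}\iint_{\mathcal S_{k\ell}}\gamma(A\setminus B)\,ds\,ds'\le\frac{16\,\mathcal J^*}\eta.$$

**Proof of Theorem 2(c).** Put $\tau=2\sqrt{\mathcal J^*}/\delta$ and fix $\eta\in(0,1/2)$. By (b),
$$\mathbb P(D>\delta,\ r_-\le H\le r_+)\le16\tau^2/\eta.$$

For the upper tail, put $z_k=\phi_k(r_+)$ and $N=\sum_k(f_k-z_k)_+$. Then $\mathbb P(f_k>z_k)\le\eta$ for each $k$, and $D\le2N$ on $\{H>r_+\}$. It is enough to bound $\zeta=\mathbb P(N>\delta/2)$. Define $V(x,y)=\sum_k(f_k(x)-f_k(y))_+$. Then
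$$V(x,Y)\ge N(x)-\sum_k(f_k(x)-z_k)_+\,\mathbf 1\{f_k(Y)>z_k\}.$$
The subtracted sum has mean at most $\eta N(x)$. Hence $V(x,Y)<N(x)/2$ with probability at most $2\eta$.

Apply this in both orders on the event that $N(X)$ and $N(Y)$ both exceed $\delta/2$. With probability at least $\zeta^2-4\eta\zeta$, both $V(X,Y)$ and $V(Y,X)$ then exceed $\delta/4$. On the other hand, summing (a) over ordered pairs gives
$$\mathbb E[V(X,Y)V(Y,X)]\le16\,\mathcal J^*.$$
Therefore $\zeta^2-4\eta\zeta\le64\tau^2$, which implies $\zeta\le4\eta+8\tau$.

The lower tail is treated in the same way, with $N=\sum_k(\phi_k(r_-)-f_k)_+$. Altogether,
$$\mathbb P(D>\delta)\le16\tau^2/\eta+8\eta+16\tau.$$
If $0<\tau<1/2$, take $\eta=\tau$ to obtain the bound $40\tau=80\sqrt{\mathcal J^*}/\delta$. If $\tau=0$, let $\eta\to0$. If $\tau\ge1/2$, the bound exceeds one. ∎
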